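\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Ph}{\hat{\mathbb{P}}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\PF}{\mathbf{P}_\xi}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{The speed of random walk on nonamenable graphs with vanishing conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random walk among i.i.d.\ conductances on a nonamenable, unimodular, transitive graph. We assume the $L^2$ condition of percolation theory, which according to a recent preprint is no restriction. We show that the speed is comparable to a functional of the wired spanning forest, uniformly in the law of the conductances, and that after a natural normalization it is monotone in this law up to a constant factor. When a fraction $p$ of the edges has conductance of order one and the others have conductance $\eps$, we find the order of the speed for all $p$ and $\eps$. In particular, simple random walk on an infinite percolation cluster has speed of order $(p-p_c)^2$.
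\end{abstract}

\section{Introduction}

A random walk $(X_n)_{n\ge0}$ on a supercritical Galton-Watson tree with root $\rho$ satisfies a law of large numbers,
\begin{align}
\lim_{n\to\infty}\frac{d(\rho,X_n)}{n}=v \quad\text{a.s.},
\end{align}
where $d$ is the graph distance. This goes back to \cite{LPP} for simple random walk. It was extended to random conductances in \cite{GMPV}, where the speed $v$ is expressed through effective conductances. Glatzel and Nagel \cite{GN} asked how $v$ depends on the law of the conductances. They gave a fixed fraction of the edges a conductance $\eps\to0$ and showed that $v$ tends to the speed on the remaining infinite cluster, multiplied by the stationary probability of being in that cluster. The speed on the cluster vanishes like $(p-p_c)^2$ at the percolation threshold \cite{HHN}.

In this paper we take up these questions on general nonamenable graphs, such as Cayley graphs of nonamenable groups. Much less is known there. The speed on an infinite percolation cluster is positive \cite{BLS}, and on hyperbolic groups its continuity in $p$ is studied in \cite{Sak}. The best quantitative estimate we know of combines \cite{Vir} with the bounds on anchored expansion in \cite{Hut2}. It gives a lower bound $(p-p_c)^6$, up to logarithms, for the speed in the intrinsic metric. On $\mathbb Z^d$ the analogue of the speed is the diffusivity, whose exponent in high dimensions is the subject of \cite{GHL}. The diffusivity and the speed on a tree are both electrical quantities. For the speed on a general graph, neither a variational formula nor Rayleigh's monotonicity principle is available. We show that both can be recovered up to constants.

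We now describe the model. Let $G=(V,E)$ be an infinite, connected, vertex-transitive graph of finite degree $D$, with a root $\rho$. We assume that $G$ is unimodular, so that the mass transport principle holds \cite[Chapter 8]{LP}. We also assume that $G$ is nonamenable: for some $\kappa>0$,
\begin{align}\label{nonam}
\sum_{e\in E}\nabla f(e)^2\ge\kappa\sum_{x\in V}f(x)^2\qquad\text{for all finitely supported }f .
\end{align}
Let $T_p(x,y)$ be the probability that $x$ and $y$ are connected in Bernoulli bond percolation with parameter $p$. Let $p_{2\to2}$ be the supremum of those $p$ for which the matrix $T_p$ is a bounded operator on $\ell^2(V)$. Our last standing assumption is the $L^2$ condition
\begin{align}\label{L2}
p_c<p_{2\to2}.
\end{align}
It was introduced by Hutchcroft, who proved it for hyperbolic graphs and several other classes \cite{HutH,HutL}. The recent preprint \cite{OAI} proves it for every nonamenable quasi-transitive graph, so that \eqref{L2} may be dropped from all statements below. We use nothing else from that preprint.

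Under $\PP$, the conductances $(\xi(e))_{e\in E}$ are i.i.d.\ with a law $\mu\ne\delta_0$ on $[0,\infty)$ of bounded support and mean $\gamma=\gamma(\mu)$. The walk starts at $\rho$ and steps from $x$ to $y$ with probability $\xi(x,y)/\pi(x)$, where $\pi(x)=\sum_{y\sim x}\xi(x,y)$. Let $\Ph$ be the annealed law, weighted by $\pi(\rho)/(D\gamma)$. Under $\Ph$, the environment seen from the walk is stationary and reversible \cite{AL}. By subadditivity we can define
\begin{align}
v(\mu)=\lim_{n\to\infty}\frac1n\,\Eh[d(\rho,X_n)] .
\end{align}
If $\mu(\{0\})=0$, this is also the almost sure limit of $d(\rho,X_n)/n$. Multiplying all conductances by a constant multiplies $\gamma v$ by the same constant.

Given $\xi$, let $F$ be the wired spanning forest of the network of positive conductances, sampled separately on each component, and let $\PF$ be its law. For an edge $e$, put
\[
\sep(e)=\PF(\text{the endpoints of $e$ lie in different trees of }F).
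\]
We write $\langle g\rangle=D^{-1}\sum_{e\ni\rho}\EE[g(e)]$ for the mean of a function of an edge, and define
\begin{align}
W(\mu)=\langle \xi\cdot\sep\rangle .
\end{align}
Unless stated otherwise, constants $c,C\in(0,\infty)$ depend only on $G$, and $\asymp$ denotes equality up to such constants.

\begin{thm}\label{thm:forest}
For every $\mu$, we have $\;c\,W(\mu)\le\gamma(\mu)v(\mu)\le W(\mu)$.
\end{thm}

\begin{thm}\label{thm:mono}
If $\mu$ is stochastically dominated by $\mu'$, then $\gamma(\mu)v(\mu)\le C\,\gamma(\mu')v(\mu')$.
\end{thm}

Our main result concerns the laws studied in \cite{GN}. Let $\mu$ be supported on $[\delta,\delta^{-1}]$ for some $\delta>0$. For $p,\eps\in[0,1]$ with $p+\eps>0$, let
\begin{align}
\mu_{p,\eps}=p\mu+(1-p)\delta_\eps,\qquad L=\big(|p-p_c|+\eps^{1/3}\big)^{-1}.
\end{align}

\begin{thm}\label{thm:main}
Uniformly in $p$ and $\eps$, with constants depending only on $G$ and $\delta$,
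\begin{align}\label{main}
(p+\eps)\,v(\mu_{p,\eps})\asymp (p-p_c)_+^3+\eps\log(2+L),
\end{align}
where the last term is zero if $\eps=0$.
\end{thm}

For simple random walk on an infinite cluster of Bernoulli percolation, $d(\rho,X_n)/n$ converges almost surely to a constant $v_\infty(p)$, see \cite{BLS,LS}.

\begin{cor}\label{cor:perc}
For $p\in(p_c,1]$, we have $v_\infty(p)\asymp(p-p_c)^2$.
\end{cor}

The two terms in \eqref{main} have a simple heuristic explanation. Above $p_c$, the walk spends a fraction $p-p_c$ of its time in infinite clusters. There it needs time $(p-p_c)^{-3}$ to advance by $(p-p_c)^{-1}$. In addition, it crosses $\eps$-edges at rate $\eps$. With probability about $1/k$, such a crossing leads into a cluster of diameter about $k$. If $k\le L$, the walk equilibrates in this cluster before it leaves. Each dyadic scale up to $L$ therefore contributes a term of order $\eps$.

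Theorems \ref{thm:mono} and \ref{thm:main} also give information about arbitrary laws. Let $\phi$ be the nonincreasing quantile function of $\mu$. Comparing $\mu$ with two-valued laws, we obtain
\[
c\,s^3\,\phi(p_c+s)\le\gamma(\mu)v(\mu)\le C\,\phi(p_c-s)\log(2+1/s),\qquad 0<s<p_c\wedge(1-p_c).
\]
This is a form of the critical path principle of \cite{AHL}.

We do not prove that $v(\mu_{p,\eps})$ converges as $\eps\to0$. The exact limit theorem of \cite{GN} does persist, for $p<p_{2\to2}$, if displacement is measured along the loop erasure $\LE$ of the walk. On a tree this is the graph distance. Put $w(\mu)=\lim_n n^{-1}\Eh|\LE(X[0,n])|$, where $|\cdot|$ counts edges. The limit exists by Lemma \ref{lem:rate} below.

\begin{proposition}\label{prop:limit}
If $0<p<p_{2\to2}$, then $\lim_{\eps\searrow0}w(\mu_{p,\eps})=w(\mu_{p,0})$.
\end{proposition}

Finite clusters contribute nothing to $w(\mu_{p,0})$. As in \cite{GN}, the limit is therefore the stationary probability of an infinite cluster times the (loop-erased) speed on it.

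Section \ref{sec:forest} relates the loop-erased walk to the spanning forest and states the geometric facts we need. All proofs are in Section \ref{sec:proofs}.

\section{Loop erasure and the spanning forest}\label{sec:forest}

We realize all conductance laws on one space by setting $\xi(e)=\phi(U_e)$, with i.i.d.\ uniform labels $U_e\in(0,1)$. Let $\omega_p=\{e:U_e\le p\}$. Fix $q\in(p_c,p_{2\to2})$. We call the edges of $\omega_q$ \emph{strong} and all others \emph{weak}. Strong edges have conductance at least $\phi(q)$, and weak edges at most $\phi(q)$. A \emph{bridge} of a graph is an edge that lies on no cycle. The \emph{blocks} are the components that remain when all bridges are deleted.

We recall some facts from \cite{BLPS} and \cite[Chapter 10]{LP}. On a recurrent component, $F$ is connected. On a transient component, it is generated by Wilson's algorithm rooted at infinity. Let $\mathcal E(f)=\sum_e\xi(e)\nabla f(e)^2$. If $\xi(e)>0$, then
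\begin{align}\label{kirchhoff}
\PF(e\in F)=\xi(e)\sup_f\big[2\nabla f(e)-\mathcal E(f)\big],
\end{align}
with the supremum over finitely supported $f$. Let $\mathcal C(e)$ be the wired effective conductance between the endpoints of $e$ in the network without $e$. Then \eqref{kirchhoff} reads
\begin{align}\label{series}
\xi(e)\,\PF(e\notin F)=\big(\xi(e)^{-1}+\mathcal C(e)^{-1}\big)^{-1},
\end{align}
and this is nondecreasing in every conductance.

The first lemma is a version of Lawler's formula for the length of loop-erased walk in high dimensions \cite[Chapter 7]{Law}.

\begin{lem}\label{lem:rate}
Let $g(e)\ge0$ be a bounded, automorphism-invariant function of the edge $e$ and the labels. Then
\[
\lim_{n\to\infty}\frac1n\,\Eh\Big[\sum_{e\in\LE(X[0,n])}g(e)\Big]=\frac1\gamma\langle g\,\xi\,\sep\rangle .
\]
In particular, $\gamma w=W$.
\end{lem}

The loop erasure is useful because self-avoiding paths with few weak edges have no choice but to move away linearly. For geodesics in a percolation cluster, an estimate of this kind was proved in \cite{HutL}. We adapt the operator method used there.

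\begin{lem}\label{lem:paths}
The blocks of $\omega_q$ are almost surely finite. Moreover, there are constants $A,b>1$ and a function $Z\ge0$ of the labels with $\EE[b^Z]<\infty$, such that the following holds almost surely. If a self-avoiding path $\eta$ from $\rho$ to $y$ contains $j$ weak edges and $k$ bridges of $\omega_q$, then
\begin{align}
|\eta|&\le A\big(j+d(\rho,y)\big)+Z,\label{ballistic}\\
d(\rho,y)&\le A(j+k)+Z.\label{bridges}
\end{align}
\end{lem}

By \eqref{series}, the event $\{e\notin F\}$ is easy to handle, whereas $W$ involves the smaller event that the endpoints lie in different trees. The last lemma bounds the difference.

\begin{lem}\label{lem:cycles}
Let $p\le q$, and suppose that all edges outside $\omega_p$ have conductance at most $t$. Let $\Delta_p(e)$ be the $\PF$-probability that the endpoints of $e$ are joined by a path in $F\setminus\{e\}$ that is not contained in $\omega_p$. Then $\langle\xi\Delta_p\rangle\le Ct$.
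\end{lem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:forest} and \ref{thm:mono}}

We begin with a crude lower bound, based on the method of \cite{BLS}.

\begin{lem}\label{lem:crude}
For every $\mu$, we have $\gamma v\ge c\,\phi(q)$.
\end{lem}

\begin{proof}
By \cite{BLS}, supercritical Bernoulli percolation on $G$ contains a nonempty random subgraph $\omega'$ with positive isoperimetric constant, such that the pair has an invariant law. Apply this to $\omega_q$, and replace $\omega'$ by the empty graph if its isoperimetric constant is below a small fixed number. Let $V'$ be the set of endpoints of its edges. Then $\PP(\rho\in V')\ge c$, and Cheeger's inequality gives
\[
\mathcal E(f)\ge\kappa'\phi(q)\sum_{x\in V'}f(x)^2
\]
with a constant $\kappa'>0$ that does not depend on $\mu$.

Put $h=\kappa'\phi(q)\one_{V'}/\pi$ and let $P$ be the transition operator of the walk. Then $P-I+h\le0$ on $\ell^2(\pi)$. Let $(\tilde X_t)$ be the walk run with rate one exponential holding times, and let $E_\rho$ be its quenched expectation. By the Feynman--Kac formula,
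\[
E_\rho\big[e^{\int_0^th(\tilde X_s)\,ds};\ \tilde X_t=y\big]\le\sqrt{\pi(y)/\pi(\rho)} .
\]
Multiply by $(2D)^{-d(\rho,y)}$ and sum over $y$, using $\sum_y(2D)^{-d(\rho,y)}\le2$. Jensen's inequality then yields
\[
E_\rho\Big[\int_0^th(\tilde X_s)\,ds\Big]\le\log(2D)\,E_\rho[d(\rho,\tilde X_t)]+\log\Big(2\sqrt{\|\pi\|_\infty/\pi(\rho)}\Big).
\]
The last term is $\Ph$-integrable, since $\pi$ is bounded. We average, use stationarity and let $t\to\infty$. This gives $v\log(2D)\ge\Eh[h(\rho)]=\kappa'\phi(q)\PP(\rho\in V')/(D\gamma)$.
\end{proof}

Since $d(\rho,X_n)\le|\LE(X[0,n])|$, Lemma \ref{lem:rate} shows that $\gamma v\le W$. By stationarity, the expected number of weak edges crossed in the first $n$ steps is at most $n\phi(q)/\gamma$. Applying \eqref{ballistic} to the loop erasure, we get
\[
W\le A\big(\phi(q)+\gamma v\big).
\]
Together with Lemma \ref{lem:crude}, this proves Theorem \ref{thm:forest}.

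For Theorem \ref{thm:mono}, let $\beta(e)$ indicate that $e$ is a bridge of $\omega_q$, and define
\[
\Phi(\mu)=\phi(q)+\big\langle\beta(e)\,\xi(e)\,\PF(e\notin F)\big\rangle .
\]
We have $\sep(e)\le\PF(e\notin F)$. Hence \eqref{bridges} and Lemma \ref{lem:rate} with $g=\beta$ give $\gamma v\le A\Phi$. Conversely, every cycle through a bridge of $\omega_q$ contains a weak edge. For such a bridge, $\PF(e\notin F)=\sep(e)+\Delta_q(e)$. By Lemma \ref{lem:cycles}, Lemma \ref{lem:crude} and Theorem \ref{thm:forest},
\[
\Phi\le W+C\phi(q)\le C\gamma v .
\]
Thus $\gamma v\asymp\Phi$. Stochastic domination means that the quantile functions are ordered. Since $\beta$ depends only on the labels, \eqref{series} shows that $\Phi(\mu)\le\Phi(\mu')$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:mono} and scaling, we may assume $\mu=\delta_1$. The edges of $\omega=\omega_p$ then have conductance $1$ and are called \emph{open}. The others have conductance $\eps$ and are called \emph{closed}. Note that $\gamma\asymp p+\eps$. Let $\Psi$ be the right hand side of \eqref{main}. By Theorem \ref{thm:forest}, we have to show that $W\asymp\Psi$.

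Lemma \ref{lem:crude} gives $c\phi(q)\le W\le1$. This settles the cases $p\ge q$ and $\eps\ge1/2$, in which $\Psi\asymp1$. From now on let $p<q$ and $\eps<1/2$. Since $W\ge c\eps$, the theorem follows from the next two lemmas.

\begin{lem}\label{lem:upper}
$W\le C\Psi$.
\end{lem}

\begin{lem}\label{lem:lower}
$W\ge c\Psi-C\eps$.
\end{lem}

We first collect some percolation estimates. Let $K$ be the open cluster of $\rho$. Let $B_r$ be the ball of radius $r$ around $\rho$ in the intrinsic metric of $K$, and let $\rad$ be the largest intrinsic distance from $\rho$. Condition \eqref{L2} implies the triangle condition. Therefore \cite{AN,BA,HutL}
\begin{align}\label{meanfield}
\chi(p)=\EE|K|\asymp(p_c-p)^{-1}\quad(p<p_c),\qquad\theta(p)=\PP(|K|=\infty)\asymp p-p_c\quad(p>p_c).
\end{align}
By \cite[Theorem 1.1]{Hut1}, for $p$ in a neighborhood of $p_c$,
\begin{align}\label{volume}
c\,N^{-1/2}e^{-C(p-p_c)^2N}\le\PP(N\le|K|<\infty)\le C\,N^{-1/2},\qquad N\ge1 .
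\end{align}
For $p\le p_c+1/r$ we also have
\begin{align}\label{arm}
\EE|B_{2r}|\le Cr,\qquad\PP(\rad\ge r)\le C/r,
\end{align}
and the second bound holds uniformly for percolation on any subgraph of $G$. At $p_c$, these bounds are due to Kozma and Nachmias \cite{KN}, see \cite{HutL} for transitive graphs. They extend to $p<p_c$ by passing to a random subgraph. They extend to $p\le p_c+1/r$ because a geodesic of length at most $2r$ survives thinning from $p$ to $p_c$ with probability at least $(p_c/p)^{2r}\ge c$.

We use the lanes of \cite{NP,KN}. Fix $k\ge1$. For $1\le r\le k$, a \emph{lane of level $r$} is an open edge from $B_{r-1}$ to a vertex outside $B_{r-1}$ that is connected to $B_{2k}\setminus B_{2k-1}$ by an open path avoiding $B_{r-1}$. Let $N_k$ be the total number of lanes. Conditioning on the edges that touch $B_{r-1}$ and applying \eqref{arm} off $B_{r-1}$, we get
\begin{align}\label{lanes}
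\EE[N_k]\le D\,\EE|B_k|\cdot C/k\le C\qquad\text{if }p\le p_c+1/k .
\end{align}
For $z\in K$, let $\ell(z)$ be the smallest number of lanes on an open path from $\rho$ to $z$. Put $f_k=(1-\ell/k)_+$ on $K$ and $f_k=0$ elsewhere. A path from $\rho$ that leaves $B_{2k-1}$ uses a lane of every level. Hence
\begin{align}\label{test}
f_k(\rho)=1,\qquad f_k=0\text{ outside }B_{2k},\qquad\sum_{e\in\omega}\nabla f_k(e)^2\le N_k/k^2 .
\end{align}

\subsubsection{Proof of Lemma \ref{lem:upper}}

Fix an integer $k\ge1$ with $p\le p_c+1/k$. Let $\Lambda(x)$ be the supremum of the lengths of open self-avoiding paths from $x$, and write $\Lambda=\Lambda(\rho)$. By \eqref{ballistic} with $j=0$, we have $\Lambda\le A\rad+Z$. So \eqref{arm} gives
\begin{align}\label{Lambda}
\PP(\Lambda\ge r)\le C/r\quad(1\le r\le k),\qquad\EE[\Lambda\wedge k]\le C\log(2+k).
\end{align}
If $p<p_c$, one of the first $r$ intrinsic spheres has expected size at most $\chi(p)/r$. Conditioning on the ball up to this sphere gives $\PP(\rad\ge2r)\le C\chi(p)/r^2$. With \eqref{arm} and \eqref{meanfield}, it follows that
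\begin{align}\label{Lambdasub}
\EE[\Lambda]\le C\log\big(2+(p_c-p)^{-1}\big)\qquad(p<p_c).
\end{align}

Call an open edge of $\LE(X[0,n])$ \emph{deep} if the $k$ edges before it on the loop erasure are open. Each maximal run of open edges starts at $\rho$, or at a vertex that the walk has entered through a closed edge. The number of edges that are not deep is therefore at most
\[
k+\sum_{i<n}\one_{\{X_iX_{i+1}\text{ closed}\}}\big(1+\Lambda(X_{i+1})\wedge k\big).
\]
Its expectation is at most $k+n\eps(1+\EE[\Lambda\wedge k])/\gamma$.

Suppose that the step from $X_i$ to $X_{i+1}$ survives in the loop erasure as a deep edge. Then $X[i+1,n]$ avoids an open self-avoiding path of length $k$ from $X_i$, and this path is determined by $X[0,i]$. Using stationarity and Lemma \ref{lem:rate}, and letting $n\to\infty$, we obtain
\begin{align}\label{split}
W\le\eps\big(1+\EE[\Lambda\wedge k]\big)+\frac1D\sum_{y\sim\rho}\EE\Big[\one_{\{\rho y\text{ open}\}}\max_\eta P_y(\text{the walk never hits }\eta)\Big].
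\end{align}
Here $P_y$ is the quenched law of the walk from $y$. The maximum is over the open self-avoiding paths $\eta$ of length $k$ from $\rho$, and it is zero if there are none.

Let $\mathcal C_k(y,\omega)$ be the minimum of $\mathcal E(f)$ over all $f$ with $f(y)=1$ that vanish at graph distance more than $2k$ from $y$. This is an increasing function of finitely many edges of $\omega$. We claim that, if $\rho y$ is open,
\begin{align}\label{avoid}
P_y(\text{the walk never hits }\eta)\le\mathcal C_k(y,\omega\setminus\eta).
\end{align}
We may assume that $y\notin\eta$. At each visit to $y$, the walk steps to $\rho\in\eta$ with probability $1/\pi(y)$. The expected number of visits to $y$ before hitting $\eta$ is thus at most $\pi(y)$. Decomposing at the last visit to $y$, we bound the left side of \eqref{avoid} by
\[
\sum_{z\sim y}\xi(y,z)\,P_z(\text{the walk never hits }\eta\cup\{y\}).
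\]
Deleting the vertices of $\eta$ from the network does not change the walk until it first tries to enter $\eta$. The sum is therefore at most the effective conductance from $y$ to infinity in the reduced network. Rayleigh's principle now gives \eqref{avoid}.

If the maximum in \eqref{split} exceeds $t$, then by \eqref{avoid} the increasing events $\{\Lambda\ge k\}$ and $\{\mathcal C_k(y,\cdot)>t\}$ occur disjointly. We apply the BK inequality and integrate over $t$. The last term in \eqref{split} is then at most $\PP(\Lambda\ge k)\,\EE[\mathcal C_k(\rho,\omega)]$. By \eqref{arm}, \eqref{lanes} and \eqref{test},
\[
\EE[\mathcal C_k(\rho,\omega)]\le\EE[N_k]/k^2+\eps D\,\EE|B_{2k}|\le C(k^{-2}+\eps k).
\]
Together with \eqref{Lambda}, this shows that
\[
W\le C\big(\eps+\eps\,\EE[\Lambda\wedge k]+k^{-3}\big).
\]
If $\eps=0$ and $p\le p_c$, we let $k\to\infty$. Otherwise we take $k=1\vee\lfloor((p-p_c)_++\eps^{1/3})^{-1}\rfloor$. Then $k^{-3}\le C((p-p_c)_+^3+\eps)$, while \eqref{Lambda} and \eqref{Lambdasub} give $\EE[\Lambda\wedge k]\le C\log(2+L)$. \hfill$\Box$

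\subsubsection{Proof of Lemma \ref{lem:lower}}

For an open edge $e$, let $Q(e)$ be the $\PF$-probability that its endpoints are not connected in $F\cap\omega$. Put $Q(e)=0$ for closed edges. For open $e$ we have $Q(e)=\sep(e)+\Delta_p(e)$, so Lemma \ref{lem:cycles} gives
\begin{align}\label{WQ}
W\ge\langle Q\rangle-C\eps .
\end{align}
We bound $\langle Q\rangle$ by counting edges, separately on infinite and on finite clusters.

\medskip
\noindent\emph{Infinite clusters.} Let $p>p_c$. We compare $F$ with the free and wired minimal spanning forests, using their description in \cite{LPS06}. Let $\mathfrak F$ consist of the open edges whose endpoints are not connected by edges of smaller label. Let $\mathfrak W\subset\mathfrak F$ consist of those for which, in addition, at least one endpoint lies in a finite cluster of edges of smaller label.

The blocks of $\omega$ are finite by Lemma \ref{lem:paths}. Hence $\mathfrak F$ consists of all bridges of $\omega$ and a spanning tree of each block. For a bridge, $Q(e)=1-\PF(e\in F)$. In a block $B$, the forest $F\cap B$ has $|B|-|F\cap B|$ components, where $|B|$ counts vertices and $|F\cap B|$ counts edges. At least $|B|-1-|F\cap B|$ edges of $B$ join different components. These components are not connected in $F\cap\omega$, since an open self-avoiding path between two vertices of $B$ stays in $B$. Averaging over blocks by mass transport, we find
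\begin{align}\label{count}
\EE\Big[\sum_{e\ni\rho}Q(e);\,|K|=\infty\Big]\ge\EE\big[\deg_{\mathfrak F}(\rho)-\deg_{F\cap\omega}(\rho);\,|K|=\infty\big],
\end{align}
where the right side is also averaged over $F$.

We use two facts about infinite unimodular random graphs \cite[Sections 6 and 7]{AL}: their expected degree is at least $2$, and the expected degree of their wired spanning forest equals $2$. By \eqref{kirchhoff}, the probability that an open edge is in $F$ can only increase when $\eps$ is replaced by $0$. Therefore
\[
\EE[\deg_{F\cap\omega}(\rho);|K|=\infty]\le2\theta(p).
\]
For any finite nonempty subset of an infinite cluster, the boundary edge with the smallest label belongs to $\mathfrak W$. So all trees of $\mathfrak W$ in infinite clusters are infinite, and
\[
\EE[\deg_{\mathfrak W}(\rho);|K|=\infty]\ge2\theta(p).
\]
Let $\mathcal D_e$ be the event that the endpoints of $e$ lie in distinct infinite clusters, and write $\PP_u$ for percolation with parameter $u$. Conditioning on the label of $e$, we see that \eqref{count} is at least
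\begin{align}\label{integral}
\EE[\deg_{\mathfrak F\setminus\mathfrak W}(\rho)]\ge\int_{p_c}^p\sum_{e\ni\rho}\PP_u(\mathcal D_e)\,du .
\end{align}

We estimate the integrand by the open triangle argument of \cite{BA}. Let $p_c<u\le q$. Since $T_q^3(\rho,\cdot)\in\ell^2(V)$, we can fix $y$ with $T_q^3(\rho,y)\le1/2$. For a fixed set $S$, the BK inequality shows that $y$ is connected to infinity off $S$ with probability at least $\theta(u)\big(1-\sum_{z\in S}T_u(z,y)\big)$. It also gives $\PP_u(\rho\lra\infty,\rho\lra z)\le\theta(u)T_u^2(\rho,z)$. Conditioning on the cluster of $\rho$, we obtain
\[
\PP_u(\rho,y\text{ lie in distinct infinite clusters})\ge\theta(u)^2\big(1-T_u^3(\rho,y)\big)\ge\theta(u)^2/2 .
\]
On this event, open the edges $e_1,\dots,e_m$ of a fixed path from $\rho$ to $y$ one at a time. If $e_i$ is the edge that first connects $\rho$ to $y$, then $\mathcal D_{e_i}$ holds just before it is opened. Consequently,
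\[
\theta(u)^2/2\le p_c^{-m}\sum_{i=1}^m\PP_u(\mathcal D_{e_i}).
\]
By transitivity and \eqref{meanfield}, the integrand in \eqref{integral} is at least $c(u-p_c)^2$. Hence
\begin{align}\label{infinite}
\EE\Big[\sum_{e\ni\rho}Q(e);\,|K|=\infty\Big]\ge c(p-p_c)_+^3 .
\end{align}

\medskip
\noindent\emph{Finite clusters.} Let $\eps>0$ and $|K|<\infty$. Let $\mathcal L$ be the Laplacian of the open graph $K$, with nonzero eigenvalues $\lambda_1\le\dots\le\lambda_{|K|-1}$. By \eqref{nonam},
\[
\mathcal E(f)\ge(1-\eps)\sum_{e\in\omega}\nabla f(e)^2+\kappa\eps\sum_xf(x)^2 .
\]
Inserting this into \eqref{kirchhoff} and summing over the open edges of $K$ gives
\[
\sum_{e\in K}\PF(e\in F)\le\operatorname{Tr}\Big[\mathcal L\big((1-\eps)\mathcal L+\kappa\eps\big)^{-1}\Big]\le\sum_i\frac{\lambda_i}{\lambda_i+\kappa\eps}+2\eps|K| .
\]
Counting components as before,
\[
\sum_{e\in K}Q(e)\ge|K|-1-\sum_{e\in K}\PF(e\in F)\ge\sum_i\frac{\kappa\eps}{\lambda_i+\kappa\eps}-2\eps|K| .
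\]
Let $R_K$ be the effective resistance in $K$, and recall that $\sum_{x,y\in K}R_K(x,y)=2|K|\sum_i\lambda_i^{-1}$. Mass transport now yields
\begin{align}\label{finite}
\EE\Big[\sum_{e\ni\rho}Q(e);\,|K|<\infty\Big]\ge\frac{\kappa\eps}2\,\EE\Big[\frac1{|K|}\sum_{y\in K}R_K(\rho,y);\ |K|<\infty,\ \lambda_1\ge\kappa\eps\Big]-4\eps .
\end{align}

Let $a$ be a large integer. Consider the scales $k=a^i$, $i\ge1$, that satisfy
\[
ak\,|p-p_c|\le1,\qquad2\kappa a^3k^3\eps\le1 .
\]
Once $a$ is fixed, there are at least $c\log(2+L)-C$ of them. Let $\mathcal A_k$ be the event that
\[
ak^2\le|K|\le a^2k^2,\qquad|B_{2k}|\le ak^2/2,\qquad N_k\le ak,\qquad\rad<ak .
\]
By \eqref{volume}, the first condition has probability at least $c/(\sqrt a\,k)-C/(ak)$. By \eqref{arm} and \eqref{lanes}, each of the others fails with probability at most $C/(ak)$. These constants do not depend on $a$, so we can fix $a$ such that $\PP(\mathcal A_k)\ge c/k$.

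On $\mathcal A_k$ we have $\lambda_1\ge(|K|\operatorname{diam}K)^{-1}\ge\kappa\eps$. Moreover, \eqref{test} shows that $R_K(\rho,y)\ge k/a$ for all $y\in K\setminus B_{2k}$, and these make up at least half of $K$. Each event $\mathcal A_k$ thus contributes at least a positive constant to the expectation on the right of \eqref{finite}. The events are disjoint, so \eqref{finite} is at least $c\,\eps\log(2+L)-C\eps$. With \eqref{WQ} and \eqref{infinite}, this proves the lemma. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:perc} and Proposition \ref{prop:limit}}

For $\mu=\delta_1$ and $p>p_c$, we have $v(\mu_{p,0})=\Ph(|K|=\infty)\,v_\infty(p)$. The first factor is of order $\theta(p)\asymp p-p_c$. The corollary therefore follows from Theorem \ref{thm:main}.

For the proposition, choose $q>p$ and let $\eps<\delta$. The edges of $\omega_p$ then carry conductances with law $\mu$ that do not depend on $\eps$. Define $Q=Q_\eps$ as above. Lemma \ref{lem:cycles} shows that
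\[
W(\mu_{p,\eps})=\langle\xi Q_\eps\rangle+O(\eps),
\]
with no error at $\eps=0$. The event defining $Q_\eps(e)$ involves only $e$ and the finite block of $\omega_p$ that contains it, if there is one. By the transfer current theorem \cite{BLPS}, the law of $F$ on a finite set $S\subset\omega_p$ is a continuous function of the quadratic form
\[
\psi\mapsto\sup_f\Big[2\sum_{e\in S}\psi(e)\nabla f(e)-\mathcal E(f)\Big].
\]
As $\eps\searrow0$, this form increases to its value at $\eps=0$, since the two suprema can be exchanged. Hence $Q_\eps\to Q_0$, and $W(\mu_{p,\eps})\to W(\mu_{p,0})$ by dominated convergence. Since $w=W/\gamma$ and $\gamma$ is continuous in $\eps$, the proof is complete. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:rate}}

The step from $X_i$ to $X_{i+1}$ survives in $\LE(X[0,n])$ if and only if $X[i+1,n]$ avoids $\LE(X[0,i])$. We move the root to $X_i$ by mass transport and reverse the first $i$ steps. The loops of the reversed path are then erased in backward order. Backward and forward loop erasure of a walk with a fixed number of steps have the same law, because a rearrangement of the loops turns one into the other \cite[Section 7.2]{Law}. The expected contribution of this step is therefore
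\begin{align}\label{step}
\frac1{D\gamma}\sum_{y\sim\rho}\EE\Big[g(\rho y)\,\xi(\rho,y)\,P\big(Y[0,n-i-1]\cap\LE(X'[0,i])=\emptyset\big)\Big],
\end{align}
where, given the environment, $X'$ and $Y$ are independent walks from $\rho$ and $y$ under $P$.

Assume $\xi(\rho,y)>0$, and let $i$ and $n-i$ tend to infinity. If the component of $\rho$ is recurrent, then $Y$ hits $\rho$, and the probability in \eqref{step} tends to $0=\sep(\rho y)$.

If it is transient, then $\LE(X'[0,i])$ converges locally to $\LE(X')$. By \cite[Theorem 1.1]{LPS03}, almost surely either $X'$ and $Y$ have only finitely many vertices in common, or $Y$ hits $\LE(X')$. In both cases the indicator of the event in \eqref{step} converges to the indicator that $Y$ avoids $\LE(X')$. By Wilson's algorithm, this has probability $\sep(\rho y)$. The lemma follows by dominated convergence and averaging over $i$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:paths}}

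Write $T=T_q$. Let $S_\ell(x,y)$ be the probability that there is a strong self-avoiding path of length $\ell$ from $x$ to $y$. For each of the $\ell+1$ vertices $z$ on such a path, the connections $x\lra z$ and $z\lra y$ occur disjointly. The BK inequality thus gives the entrywise bounds
\[
(\ell+1)S_\ell\le T^2,\qquad S_{\ell+m}\le S_\ell S_m .
\]
By the first bound, the operator norm $\|S_\ell\|$ tends to zero. By the second, it does so exponentially fast. Hence $H=\sum_{\ell\ge0}b^\ell S_\ell$ is a bounded operator for some $b>1$. Put $M=2D\|H\|^2$, and note that $\|H\|\ge1$.

Let $J$ be the adjacency matrix of $G$. A self-avoiding path with $j$ weak and $s$ strong edges splits into $j+1$ disjoint strong paths. By the BK inequality,
\[
\EE\Big[\sup_\eta b^{s}M^{-j}(2D)^{-d(\rho,y)}\Big]\le\sum_y(2D)^{-d(\rho,y)}\sum_{j\ge0}M^{-j}\big(H(JH)^j\big)(\rho,y)\le4\|H\| .
\]
The supremum is over all self-avoiding paths $\eta$ from $\rho$, and $y$ denotes the endpoint of $\eta$. Taking logarithms to base $b$ gives \eqref{ballistic}.

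Two vertices $x,y$ of the same block are joined by two edge-disjoint strong paths within that block. This has probability at most $T(x,y)^2$. Since $b^{d(x,y)}T(x,y)\le H(x,y)$,
\begin{align}\label{blocksum}
\sum_yb^{d(x,y)}T(x,y)^2\le\|H\|^2 .
\end{align}
In particular, blocks have finite expected size.

Now take a path from $\rho$ to $y$ with $j$ weak edges and $k$ bridges. Contract the blocks and erase loops. This leaves a chain of distinct blocks, indexed by $0,\dots,m$ with $m\le j+k$. The $i$-th block contains vertices $x_i,y_i$ such that $x_0=\rho$, $y_m=y$ and $y_i\sim x_{i+1}$. The double connections between $x_i$ and $y_i$ occur disjointly for different $i$. By the BK inequality and \eqref{blocksum}, the supremum over all such chains satisfies
\[
\EE\Big[\sup\,b^{\sum_id(x_i,y_i)}M^{-m}\Big]\le\sum_{m\ge0}\|H\|^{2(m+1)}D^mM^{-m}=2\|H\|^2 .
\]
Since $d(\rho,y)\le m+\sum_id(x_i,y_i)$, this gives \eqref{bridges}. We take $b^Z$ to be the larger of the two suprema and $A=1+\log_bM$. \hfill$\Box$

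\subsection{Proof of Lemma \ref{lem:cycles}}

For a simple cycle $\sigma$ and an edge $e\in\sigma$, put
\[
m(\sigma)=\xi(e)\,\PF(\sigma\setminus\{e\}\subset F).
\]
This number does not depend on $e$. Indeed, in a finite network it equals $\prod_{e'\in\sigma}\xi(e')$ times the ratio of the spanning tree partition functions with and without $\sigma$ contracted. The identity passes to the wired limit. For fixed $e$, the events $\{\sigma\setminus\{e\}\subset F\}$ with $\sigma\ni e$ are disjoint. Hence $\sum_{\sigma\ni e}m(\sigma)\le\xi(e)$.

Let $j(\sigma)$ be the number of edges of $\sigma$ outside $\omega_p$. Every cycle with $j(\sigma)\ge1$ takes mass $m(\sigma)$ from each of its edges and distributes the total equally among these $j(\sigma)$ edges. By the mass transport principle,
\[
\langle\xi\Delta_p\rangle\le\Big\langle\sum_{\sigma\ni e,\ j(\sigma)\ge1}m(\sigma)\Big\rangle=\Big\langle\one_{\{e\notin\omega_p\}}\sum_{\sigma\ni e}m(\sigma)\frac{|\sigma|}{j(\sigma)}\Big\rangle .
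\]
Let $\rho\in e\in\sigma$ and $e\notin\omega_p$. Then $\sigma\setminus\{e\}$ is a self-avoiding path from $\rho$ to a neighbor, with at most $j(\sigma)-1$ weak edges. By \eqref{ballistic}, $|\sigma|/j(\sigma)\le A+1+Z$. Since $\xi(e)\le t$, we conclude that
\[
\langle\xi\Delta_p\rangle\le t\,(A+1+\EE[Z]) .
\]
\hfill$\Box$

\end{document}
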